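\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\mathbb{R}^d}}
\newcommand{\Sp}{{S^{d-1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\kl}{\varkappa_{\ell}}
\newcommand{\kn}{\varkappa_{n\ell}}
\newcommand{\Ups}{\Upsilon_*}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inter}{int}

\title{Doubly nonlocal Fisher--KPP equation:\\ Sharp convergence behind the front}
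\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the doubly nonlocal Fisher--KPP equation on $\X$ with anisotropic kernels. Finkelshtein, Kondratiev and Tkachov proved, without a rate, that $u(tx,t)$ tends to the positive equilibrium $\theta$ for $x$ inside a convex set $\Ups$. Under the same assumptions on the kernels, we determine $\theta-u$ up to a power of $t$, at all points and for all initial conditions between $0$ and $\theta$, by means of two linear equations. For localized initial conditions we deduce the best exponent of decay at every interior point of $\Ups$. It is the minimum of a Wulff-type expression and of an exponent governed by a single long jump. The latter plays no role if $\Ups$ contains no line. For light-tailed kernels we give an explicit formula for $\theta-u$ which is valid up to a constant factor, uniformly on $\X$.

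\textbf{Keywords:} nonlocal diffusion, Fisher--KPP equation, nonlocal competition, front propagation, rate of convergence, heavy tails

\textbf{2020 Mathematics Subject Classification:} 35K57, 35B40, 45K05, 60F10
\end{abstract}

\section{Introduction}

The subject of this paper is the behavior, behind the front, of solutions to
\begin{equation}\label{eq:basic}
\partial_t u=\varkappa^+a^+*u-mu-u\,Gu,\qquad Gu:=\kl u+\kn\, a^-*u .
\end{equation}
The unknown is $u=u(x,t)$, $x\in\X$, $t\geq0$. The kernels $a^\pm$ are probability densities on $\X$, and the constants satisfy $\varkappa^+,m>0$, $\kl,\kn\geq0$, $\varkappa^-:=\kl+\kn>0$. Solutions are classical ones with values in $E:=L^\infty(\X)$. Each initial condition $0\leq u_0\in E$ gives a unique global solution \cite{FT}.

We work in the setting of Finkelshtein, Kondratiev and Tkachov \cite{FKT} and keep the numbering of their assumptions. The first one,
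\begin{equation}\tag{A1}\label{A1}
\beta:=\varkappa^+-m>0,
\end{equation}
produces the positive equilibrium $\theta:=\beta/\varkappa^-$. The second one,
\begin{equation}\tag{A2}\label{A2}
J:=\varkappa^+a^+-\kn\theta a^-\geq0,
\end{equation}
makes the set $E_\theta^+:=\{f\in E\mid 0\leq f\leq\theta\}$ invariant and the flow on it order preserving \cite{FKT1}. The other three are
\begin{gather}
a^+\in L^\infty(\X),\tag{A3}\label{A3}\\
\int_\X|z|\,a^+(z)\,dz<\infty,\tag{A4}\label{A4}\\
J\geq\rho\ \text{ a.e. on } B_\delta,\ \text{ for some }\rho,\delta>0.\tag{A5}\label{A5}
\end{gather}
We write $B_r(y)$ for the ball with center $y$ and radius $r$, and $B_r:=B_r(0)$.

For $p\in\X$ and $\xi$ in the unit sphere $\Sp$, put
\[
H(p):=\varkappa^+\int_\X a^+(z)e^{p\cdot z}\,dz-m,\qquad
c_*(\xi):=\inf_{\la>0}\frac{H(\la\xi)}{\la}.
\]
Both may equal $+\infty$. For $\xi$ in $\Sigma:=\{\xi\in\Sp\mid c_*(\xi)<\infty\}$, the infimum is attained at a unique point $\la_*(\xi)$, and $c_*(\xi)$ is the minimal speed of traveling waves in the direction $\xi$, see \cite[Theorem~1.1]{FKT}. Propagation is described by the closed convex set
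\[
\Ups:=\{x\in\X\mid x\cdot\xi\leq c_*(\xi)\text{ for all }\xi\in\Sigma\}.
\]
This set may be unbounded, or equal to $\X$. Its interior contains the vector $\m:=\varkappa^+\int_\X z\,a^+(z)\,dz$.

\begin{theorem}[{\cite[Theorem~1.3]{FKT}}]\label{thm:FKT}
Assume \eqref{A1}--\eqref{A5}, and let $u_0\in E_\theta^+$.
\begin{enumerate}
\item If $u_0(x)e^{\la_*(\xi)x\cdot\xi}$ is bounded for each $\xi\in\Sigma$, then $u(\cdot,t)\to0$ exponentially fast on $t\Cc$, for every compact $\Cc\subset\X\setminus\Ups$. When $\Ups$ is bounded, $\Cc$ need only be closed.
\item If $u_0$ is bounded away from zero on some ball, then $u(\cdot,t)\to\theta$ uniformly on $t\Cc$, for every compact $\Cc\subset\inter\Ups$.
\end{enumerate}
\end{theorem}

The second statement contains no rate. Our aim is to find the true size of $\theta-u$.

For $0\leq b\in L^1(\X)$ let $L_bf:=b*f-\|b\|_1f$, and let $L_+$ correspond to $b=\varkappa^+a^+$. Define $w$ and $V$ by the linear problems
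\begin{align}
\partial_tw&=L_+w+\beta w, & w(\cdot,0)&=u_0,\label{eq:w}\\
\partial_tV&=L_JV-\beta V+\beta\theta\,\one_{\{w\leq\theta/2\}}, & V(\cdot,0)&=\theta-u_0.\label{eq:V}
\end{align}
The first is the linearization of \eqref{eq:basic} at $0$. The second is the linearization at $\theta$, with a source on the set which $w$ has not invaded.

\begin{theorem}\label{thm:linear}
Assume \eqref{A1}--\eqref{A5}. There is a constant $C$, depending only on the coefficients and kernels in \eqref{eq:basic}, such that for every $u_0\in E_\theta^+$,
\begin{equation}\label{eq:linear}
\tfrac12V(x,t)\leq\theta-u(x,t)\leq C(1+t)^C\,V(x,t),\qquad x\in\X,\ t\geq0.
\end{equation}
\end{theorem}

The factor on the right cannot be replaced by a constant, see Remark~\ref{rem:factor}.

We compute the resulting exponent for localized initial conditions, namely when
\begin{equation}\label{eq:fast}
0\neq u_0\in E_\theta^+,\qquad \sup_{x\in\X}u_0(x)e^{\la|x|}<\infty\quad\text{for all }\la>0.
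\end{equation}
Two quantities compete. For the first one, put
\begin{gather*}
\La(q):=\int_\X J(z)\bigl(e^{-q\cdot z}-1\bigr)\,dz,\qquad q\in\X,\\
\eta(\xi):=\sup\{\eta\geq0\mid\La(\eta\xi)+\eta c_*(\xi)\leq\beta\}\in[0,\infty),\qquad\xi\in\Sigma,
\end{gather*}
and, with $\inf\emptyset:=\infty$,
\begin{equation}\label{eq:R}
R(x):=\min\Bigl\{\beta,\ \inf_{\xi\in\Sigma}\eta(\xi)\bigl(c_*(\xi)-x\cdot\xi\bigr)\Bigr\},\qquad x\in\inter\Ups.
\end{equation}
For the second one, let $X_t$ be the compound Poisson process with jump intensity $\varkappa^+a^+(z)\,dz$ and $X_0=0$. For $x\in\inter\Ups$ put
\begin{gather}
\tau_x(y):=\inf\bigl\{s\geq0\bigm| e^{\beta s}\,\PP(|X_s-sx-y|\leq1)\geq1\bigr\},\notag\\
\Gamma(x):=\sup\Bigl\{\gamma\geq0\Bigm|\int_\X J(z)e^{\gamma\tau_x(-z)}\,dz<\infty\Bigr\}\in[0,\infty].\label{eq:Gamma}
\end{gather}
Thus $\tau_x(y)$ is the time which the linear equation \eqref{eq:w} needs to invade the point $y$, in the frame moving with velocity $x$. The empty region acts on the invaded one either through many short jumps, which gives $R$, or through one long jump, which gives $\Gamma$.

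\begin{theorem}\label{thm:rate}
Assume \eqref{A1}--\eqref{A5}.
\begin{enumerate}
\item Let $0\neq u_0\in E^+_\theta$, and let $\Cc\subset\inter\Ups$ be compact. Then there is $C$ such that $\theta-u(\cdot,t)\leq C/t$ on $t\Cc$, for all $t>0$.
\item Let \eqref{eq:fast} hold, let $x\in\inter\Ups$, and let $x_t=tx+o(t)$. Then
\begin{align}
\limsup_{t\to\infty}\frac1t\log\bigl(\theta-u(x_t,t)\bigr)&=-\min\{R(x),\Gamma(x)\},\label{eq:limsup}\\
\liminf_{t\to\infty}\frac1t\log\bigl(\theta-u(x_t,t)\bigr)&\geq-R(x).\label{eq:liminf}
\end{align}
\item If, moreover, $\Ups$ contains no straight line, then $\Gamma\geq R$, and
\[
\lim_{t\to\infty}\frac1t\log\bigl(\theta-u(tx,t)\bigr)=-R(x)
\]
locally uniformly in $x\in\inter\Ups$.
\end{enumerate}
\end{theorem}

The first two items cover all kernels allowed in Theorem~\ref{thm:FKT}. In this class the power of $t$ in the first item cannot be raised (Remark~\ref{rem:slow}). When $\Ups$ contains a line, $\Gamma$ may be smaller than $R$, and the upper limit in \eqref{eq:limsup} need not be a limit (Remark~\ref{rem:heavy}).

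Suppose next that
\begin{equation}\tag{A6}\label{A6}
\int_\X a^+(z)e^{\la_0|z|}\,dz<\infty\quad\text{for some }\la_0>0.
\end{equation}
Then $\Sigma=\Sp$, the set $\Ups$ is compact, and $\inf\eta>0$. Hence $R>0$ on $\inter\Ups$, and the convergence in Theorem~\ref{thm:FKT} is exponential with the exact rate $R$. To find the prefactor as well, we require that the exponents $\la_*$ and $\eta$ lie below the abscissas of convergence:
\begin{equation}\tag{A7}\label{A7}
\begin{gathered}
\text{for each $\xi\in\Sp$ there is $r>1$ such that}\\
H(r\la_*(\xi)\xi)<\infty\quad\text{and}\quad\La(r\eta(\xi)\xi)<\infty.
\end{gathered}
\end{equation}
Both \eqref{A6} and \eqref{A7} hold if $a^+$ has all exponential moments. Define
\[
W(x,t):=t^{\frac{d-1}2}\int_\Sp\exp\Bigl\{\eta(\xi)\Bigl(x\cdot\xi-c_*(\xi)t+\frac{d+2}{2\la_*(\xi)}\log t\Bigr)\Bigr\}\,d\xi,
\]
where $d\xi$ is the surface measure (the counting measure if $d=1$).

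\begin{theorem}\label{thm:sharp}
Assume \eqref{A1}--\eqref{A7} and \eqref{eq:fast}. Then there are $c,C,t_0>0$ such that, for all $x\in\X$ and $t\geq t_0$,
\[
c\min\{1,W(x,t)\}\leq\theta-u(x,t)\leq C\min\{1,W(x,t)\}.
\]
\end{theorem}

For radial kernels $c_*,\la_*,\eta$ are constants, and the theorem reads
\[
\theta-u(x,t)\asymp\min\Bigl\{1,\ \Bigl(\frac t{1+|x|}\Bigr)^{\frac{d-1}2}t^{\frac{(d+2)\eta}{2\la_*}}e^{-\eta(c_*t-|x|)}\Bigr\},
\]
where $\asymp$ means that the ratio of the two sides stays between two positive constants. We do not identify the limit of this ratio.

Theorem~\ref{thm:FKT} builds on Weinberger's theory \cite{Wei}; a special case was treated in \cite{PS}. For a local nonlinearity, recent studies of the propagation set include \cite{ADR,GLL}. The logarithmic delay of the front goes back to Bramson \cite{Bra} and G\"artner \cite{Gar}. For nonlocal and lattice equations see \cite{Gra,Hu} and the references in \cite{ADR}, and for branching random walks in $\X$ see \cite{BCMZ1,BZ}. These results concern the position of the front, which is only an auxiliary step here.

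The closest earlier results on the region behind the front are probabilistic, since $1-u/\theta$ is a generating functional of a branching process. Lower deviations of the maximum on the line were studied in \cite{DS,GH,CH}. Chen, He and Mallein \cite{CHM} found exact equivalents for one-dimensional branching Brownian motion, with a power of $t$ analogous to the one in Theorem~\ref{thm:sharp}. In $\X$, \"Oz \cite{Oz} found the exponential rate of the probability that branching Brownian motion leaves a moving ball empty, and \cite{BCMZ2} treats large deviations of first passage times of branching random walks. The mechanism behind $R$, a particle which postpones branching and moves away, is familiar from these works. I know of no earlier counterpart of Theorem~\ref{thm:linear}, of \eqref{eq:limsup} for arbitrary tails, or of the uniform anisotropic estimate in Theorem~\ref{thm:sharp}, even for $\kn=0$.

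Section~\ref{sec:tools} contains comparison arguments and rough lower bounds for $u$. Theorem~\ref{thm:linear} and the first item of Theorem~\ref{thm:rate} are proved in Subsection~\ref{sub:linear}, and the other two items in Subsection~\ref{sub:rate}. In Subsection~\ref{sub:front} we locate the front uniformly in the direction, and in Subsection~\ref{sub:theta} we prove Theorem~\ref{thm:sharp}.

\section{Technical tools}\label{sec:tools}

From now on \eqref{A1}--\eqref{A5} hold and $u_0\in E_\theta^+$. The letters $c,C$ denote positive constants which may change from line to line, and $|F|$ is the Lebesgue measure of a set $F$.

\subsection{Comparison of solutions}

We fix a Borel representative $u_0:\X\to[0,\theta]$, the zero function if $u_0=0$ in $E$. For every $x$ we define $u(x,\cdot)$ by solving \eqref{eq:basic} as a scalar ODE in which the two convolutions are given coefficients. By \eqref{A2} this representative takes values in $[0,\theta]$, so all inequalities below can be read pointwise.

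Put $v:=\theta-u$ and $v_0:=\theta-u_0$. Then $Gu,Gv\geq0$, $Gu+Gv=\beta$, and
\begin{equation}\label{eq:uv}
\partial_tu=L_+u+(\beta-Gu)u,\qquad \partial_tv=L_Jv-v\,Gu=L_Jv-(\beta-Gv)v.
\end{equation}
Duhamel's formula gives, for $r,s,t\geq0$,
\begin{equation}\label{eq:rough}
e^{rL_+}u(\cdot,s)\leq u(\cdot,s+r)\leq e^{\beta r}e^{rL_+}u(\cdot,s),\qquad v(\cdot,t)\leq e^{tL_J}v_0.
\end{equation}
Let $Y_t$ be the compound Poisson process with jump intensity $J(z)\,dz$ and $Y_0=0$. Then $w(x,t)=e^{\beta t}\,\E u_0(x-X_t)$ and
\begin{equation}\label{eq:duh}
V(x,t)=e^{-\beta t}\,\E v_0(x-Y_t)+\beta\theta\int_0^te^{-\beta r}\,\PP\bigl(w(x-Y_r,t-r)\leq\tfrac\theta2\bigr)\,dr .
\end{equation}
In particular, $0\leq V\leq\theta$, $v\leq e^{\beta t}V$, and, whenever $H(p)<\infty$,
\begin{equation}\label{eq:chernoff}
u(x,t)\leq w(x,t)\leq e^{tH(p)-p\cdot x}\sup_y u_0(y)e^{p\cdot y}.
\end{equation}

\begin{lemma}\label{lem:max}
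Let $f$ be a Borel function on $\X\times[t_0,t_1]$ which is bounded below and absolutely continuous in $t$, with $f(\cdot,t_0)\geq0$. Suppose that $\partial_tf(x,t)\geq-C\sup_yf_-(y,t)$ for each $x$ and a.e.\ $t$ such that $f(x,t)<0$. Then $f\geq0$.
\end{lemma}
\begin{proof}
The bounded function $N(t):=\sup\{f_-(y,s)\mid y\in\X,\ s\leq t\}$ satisfies $N(t)\leq C\int_{t_0}^tN(s)\,ds$, hence vanishes.
\end{proof}

The lemma applies if $\partial_tf\geq L_bf+gf$, with $g$ bounded, at the points where $f<0$. It also applies to $f=u-\underline u$, where $0\leq\underline u\leq\theta$ is a subsolution to \eqref{eq:basic}. Indeed, where $f<0$ we have $\partial_tf\geq\varkappa^+a^+*f-\kn\underline u\,(a^-*f)$, and the kernel on the right lies between $0$ and $\varkappa^+a^+$ by \eqref{A2}.

If $\Phi$ is concave and locally Lipschitz, with right derivative $\Phi'$, then the inequality $\Phi(r')-\Phi(r)\leq\Phi'(r)(r'-r)$ gives, for a.e.\ $t$,
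\begin{equation}\label{eq:concave}
(\partial_t-L_b)\Phi(f)\geq\Phi'(f)\,(\partial_t-L_b)f.
\end{equation}
For convex $\Phi$ the inequality is reversed.

\subsection{Around the linearization at zero}

\begin{lemma}\label{lem:ld}
\begin{enumerate}
\item For each $A>0$ there is $C$ such that, for $t\geq1$, the laws of $X_t$ and $Y_t$ dominate the measure $e^{-Ct}\one_{B_{At}}(y)\,dy$.
\item Let $|F|>0$, and let $\Cc\subset\inter\Ups$ be compact. Then $e^{\beta t}\,\PP(tx-X_t\in F)\geq e^{ct}$ for all $x\in\Cc$ and all large $t$. In particular, if $u_0\neq0$, then $w(\cdot,t)\geq\theta$ on $t\Cc$ for large $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both intensities $b$ satisfy $b\geq\rho\one_{B_\delta}$. Let $|y|\leq n\delta/2$. Restricting the $i$th partial sum of $n$ jumps to $B_{\delta/4}(iy/n)$, we get $b^{*n}(y)\geq\rho^n|B_{\delta/4}|^{n-1}$. The term $e^{-t\|b\|_1}t^nb^{*n}/n!$ with $n=\lceil2At/\delta\rceil$ now gives the first item.

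Let $H^*(x):=\sup_p(p\cdot x-H(p))$, so that $\Ups=\{H^*\leq0\}$. By \eqref{A5}, $H$ is superlinear, hence $H^*$ is finite and continuous. Since $H(p)\geq\beta+p\cdot\m$ with equality at $p=0$, we have $H^*(\m)=-\beta$. By convexity, $H^*<0$ on $\inter\Ups$. The lower bound in Cram\'er's theorem needs no moment assumption \cite[Corollary~6.1.6]{DZ}. As $\log\E e^{p\cdot X_1}=H(p)-\beta$, it states that, for any $x\in\X$ and $\eps>0$,
\[
e^{\beta n}\,\PP(|X_n-nx|<\eps n)\geq e^{-nH^*(x)-o(n)}.
\]
We may assume $F$ bounded. Let $x\in\inter\Ups$, $x'\in B_\eps(x)$ and $n=\lfloor(1-\eps)t\rfloor$. On the above event and for large $t$, the set $tx'-X_n-F$ lies in $B_{A(t-n)}$ with $A=|x|+3$. By the first item,
\[
e^{\beta t}\,\PP(tx'-X_t\in F)\geq e^{-nH^*(x)-C\eps t-o(t)},
\]
with $C$ independent of $\eps$. Choose $\eps$ small, and cover $\Cc$ by finitely many such balls.
\end{proof}

In the next two lemmas the constants do not depend on $u_0$. The first one uses the semigroup proof of the reverse logarithmic Sobolev inequality, see \cite[Section~5.5]{BGL} and, for jump processes, \cite{Cha}. Any power of $t$ would serve our purpose.

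\begin{lemma}\label{lem:entropy}
We have $u\geq c(1+t)^{-3}\min\{w,\theta\}$ on $\X\times[0,\infty)$.
\end{lemma}
\begin{proof}
By \eqref{eq:rough}, it is enough to consider $u_0\neq0$ and a point $(x_0,T)$ with $T\geq1$. Put $\omega:=e^{-1}\min\{1,w(x_0,T)/\theta\}$ and $P_t:=e^{tL_+}$. Choose a constant multiple $g\leq u_0/\theta$ of $u_0$ such that $f:=P_tg$ satisfies $e^{\beta T}f(x_0,T)=\omega$. By Lemma~\ref{lem:ld}, $f>0$ for $t\geq1$.

Let $\phi(r):=r\log r$ and $\mathcal D(h):=L_+\phi(h)-\phi'(h)L_+h$, that is,
\[
\mathcal D(h)(x)=\varkappa^+\int_\X a^+(z)\Bigl(h(x-z)\log\frac{h(x-z)}{h(x)}-h(x-z)+h(x)\Bigr)dz.
\]
The integrand is nonnegative and jointly convex in $(h(x-z),h(x))$. If $\inf g>0$, Jensen's inequality gives
\[
\partial_sP_s\phi(P_{t-s}g)=P_s\mathcal D(P_{t-s}g)\geq\mathcal D(P_tg).
\]
Integrating over $s\in[0,t]$ and using $\phi(g)\leq0$, we obtain $t\mathcal D(f)\leq-\phi(f)$. For general $g$ this follows by applying Fatou's lemma to $\max\{g,\eps\}$. Therefore $Z:=-\phi(e^{\beta t}f)/t$ satisfies $Z\leq1/t$ and
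\[
(\partial_t-L_+-\beta)Z=e^{\beta t}t^{-2}\bigl(t\mathcal D(f)+\phi(f)\bigr)\leq0,\qquad t\geq1.
\]
Put $\ell:=\beta T+\log(2T/\omega)\geq1$, $c_0:=\min\{\theta e^{-\beta},1/\varkappa^-\}$ and
\[
\underline u:=\frac{c_0}{\ell t}\bigl(Z-e^{\beta t-\ell}\bigr)_+,\qquad t\geq1.
\]
Then $\underline u\leq\theta$, $G\underline u\leq1/t$ and $(\partial_t-L_+-\beta)\underline u\leq-\underline u/t$. So $\underline u$ is a subsolution to \eqref{eq:basic}. Since $-\phi(r)\leq\ell r+e^{-\ell}$, we have $\underline u(\cdot,1)\leq\theta P_1g\leq u(\cdot,1)$. By Lemma~\ref{lem:max},
\[
u(x_0,T)\geq\frac{c_0}{\ell T}\cdot\frac{\omega\log(1/\omega)}{2T}.
\]
It remains to note that $\ell\leq(\beta+3)T\log(1/\omega)$.
\end{proof}

\begin{lemma}\label{lem:growth}
If $u(\cdot,s)\geq\eps$ on a subset of $B_1(y)$ of measure at least $|B_1|/2$, then
\[
u(y+r\m,s+r)\geq c\min\{1,\eps e^{cr}\},\qquad r\geq2.
\]
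\end{lemma}
\begin{proof}
Let $0<\gamma\leq\theta$. By Lemmas~\ref{lem:ld} and \ref{lem:entropy}, the solution starting from $\gamma\one_{B_1}$ is, at a large time $r$, at least $c(1+r)^{-3}\min\{\gamma e^{cr},\theta\}$ on $B_1(r\m)$. Fix $r_0,\gamma_0>0$, independent of $\gamma$, such that for $r=r_0$ this bound is at least $\min\{2\gamma,\gamma_0\}$.

By \eqref{eq:rough} and the first item of Lemma~\ref{lem:ld}, the hypothesis implies $u(\cdot,s+r')\geq c\eps$ on $B_1(y+r'\m)$ for $1\leq r'\leq1+r_0$. Now write $r=1+kr_0+r'$ with such an $r'$. Use the last estimate on the first and the final time intervals, and the comparison principle on the $k$ intervals of length $r_0$.
\end{proof}

\section{Long-time behavior for general kernels}

\subsection{Reduction to the linear equations}\label{sub:linear}

By \eqref{eq:uv}, the nonlinearity enters the equation for $v$ through the coefficient $Gv$. We show that this coefficient is small wherever $V$ is small. The constants in the next two lemmas do not depend on $u_0$. A barrier like the one in the first proof was used for fractional diffusion in \cite{CR}.

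\begin{lemma}\label{lem:relax}
Let $A:=|\m|+2$. There is $C_0$ with the following property. If $h\geq C_0\log(2+s)$, $2h\leq r\leq s$, and
\begin{equation}\label{eq:small}
\bigl|\{y'\in B_{Ar}(y)\mid w(y',s-r)\leq\theta/2\}\bigr|\leq|B_1|/2,
\end{equation}
then $v(y,s)+Gv(y,s)\leq C_0/h$.
\end{lemma}
\begin{proof}
Take $(y',s')\in B_{2h}(y)\times[s-h,s]$, and put $r':=s'-s+r\in[h,r]$. The ball $B_1(y'-r'\m)$ lies in $B_{Ar}(y)$. By Lemma~\ref{lem:entropy}, $u(\cdot,s-r)\geq c(1+s)^{-3}$ on at least half of this ball. If $C_0$ is large, Lemma~\ref{lem:growth} gives $u(y',s')\geq c$, and also $\int_{B_h}a^-\geq1/2$. Hence $Gu\geq c_1>0$ on $B_h(y)\times[s-h,s]$. The function
\[
\overline v(y',s'):=\frac\theta h\bigl(|y'-y|+s-s'+M\bigr),\qquad M:=\frac1{c_1}\Bigl(1+\int_\X|z|J(z)\,dz\Bigr),
\]
satisfies $(\partial_{s'}-L_J+c_1)\overline v\geq0$ for $s'\leq s$. It is at least $\theta$ outside $B_h(y)$, and for $s'=s-h$. Lemma~\ref{lem:max} yields $v(y',s)\leq\theta(|y'-y|+M)/h$ for all $y'\in\X$. The claim follows, because $\kn a^-$ has a finite first moment by \eqref{A2} and \eqref{A4}.
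\end{proof}

\begin{lemma}\label{lem:Gv}
There are $C_1>0$ and $s_0\geq2$ such that, with $K:=\log(\theta/V(y,s))\in[0,\infty]$,
\[
Gv(y,s)\leq\frac{C_1}{\min\{K,s\}}\qquad\text{whenever }s\geq s_0\text{ and }K\geq C_1\log s.
\]
\end{lemma}
\begin{proof}
Let $h:=\eps\min\{K,s\}$, where $\eps\leq1/4$ will be fixed first, and $C_1,s_0$ afterwards. Keep only $r\in[2h,2h+1]$ in \eqref{eq:duh} and apply the first item of Lemma~\ref{lem:ld}. We find an $r$ in this interval for which the measure in \eqref{eq:small} is at most $Ce^{Ch-K}$, with $C$ independent of $\eps$. Fix $\eps\leq1/(2C)$. For large $C_1$ and $s_0$ we then have $Ce^{-K/2}\leq|B_1|/2$ and $h\geq C_0\log(2+s)$, so Lemma~\ref{lem:relax} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Where $f:=v-V/2$ is negative, we have $w\geq u>\theta/2$. The source in \eqref{eq:V} vanishes there, so $\partial_tf\geq L_Jf-\beta f$. Lemma~\ref{lem:max} gives the lower bound.

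For $t\leq s_0$ the upper bound follows from $v\leq e^{\beta t}V$. Fix $T\geq s_0$. Put $\alpha:=\max\{1,C_1/\beta\}$, choose $N\geq C_1$ with $N\log2\geq\alpha$, and let
\[
\widetilde V:=T^NV/\theta,\qquad\ell:=\log(1/\widetilde V)=K-N\log T.
\]
If $s_0\leq s\leq T$ and $\widetilde V<1$, then $K\geq C_1\log s$ and $K\geq\alpha+\ell$. By Lemma~\ref{lem:Gv},
\begin{equation}\label{eq:Gv}
Gv\leq\frac{C_1}s+\frac{\beta\alpha}{\alpha+\ell}\one_{\{\ell\leq T\}}
\end{equation}
at such points. Define
\[
\Phi(r):=r\bigl(\alpha+\min\{\log(1/r),T\}\bigr)^\alpha,\quad0\leq r\leq1;\qquad\Phi(r):=\alpha^\alpha,\quad r\geq1.
\]
At $r=e^{-\ell}$ the right derivative of $\Phi$ equals $\ell(\alpha+\ell)^{\alpha-1}$ for $0\leq\ell\leq T$, and $(\alpha+T)^\alpha$ for $\ell>T$. Hence $\Phi$ is concave and nondecreasing, $\Phi(r)\geq\min\{r,1\}$, and
\[
r\Phi'(r)=\Bigl(1-\frac\alpha{\alpha+\ell}\one_{\{\ell\leq T\}}\Bigr)\Phi(r),\qquad r<1.
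\]
Let $\overline v:=\theta e^{\beta s_0}s^{C_1}\Phi(\widetilde V)$ for $s_0\leq s\leq T$. We have $(\partial_s-L_J)\widetilde V\geq-\beta\widetilde V$. By \eqref{eq:concave} and \eqref{eq:Gv}, it follows that
\[
(\partial_s-L_J)\overline v\geq-(\beta-Gv)\,\overline v\qquad\text{where }\widetilde V<1.
\]
Where $\widetilde V\geq1$, we have $\overline v\geq\theta\geq v$. At $s=s_0$, we have $v\leq\min\{\theta,e^{\beta s_0}V\}\leq\overline v$. Lemma~\ref{lem:max} gives
\[
v(\cdot,T)\leq\overline v(\cdot,T)\leq e^{\beta s_0}T^{C_1+N}(\alpha+T)^\alpha\,V(\cdot,T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first item of Theorem~\ref{thm:rate}]
Take $s=t$ and $r=2h=\eps t$. If $\eps$ is small, all balls $B_{Ar}(y)$ with $y\in t\Cc$ lie in $(t-r)\Cc'$, for a fixed compact $\Cc'\subset\inter\Ups$. By Lemma~\ref{lem:ld}, the set in \eqref{eq:small} is empty for large $t$. Lemma~\ref{lem:relax} gives the claim.
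\end{proof}

\begin{remark}\label{rem:slow}
Let $d=1$, $\kn=0$ and $a^+(z)=\alpha(2+z)^{-1-\alpha}\one_{\{z>-1\}}$ with $\alpha>1$, and let \eqref{eq:fast} hold. By \eqref{eq:chernoff} with $p=-1$, we have $w(y,s)\leq\theta/2$ for $y\leq-Ct$, $s\leq t$, $t\geq1$. Keeping in \eqref{eq:duh} only $r\leq1$ and paths with one jump, we obtain $\theta-u(tx,t)\geq ct^{-\alpha}$ for each fixed $x$. Here $\alpha$ may be arbitrarily close to $1$.
\end{remark}

\subsection{The exponential rate}\label{sub:rate}

In this subsection \eqref{eq:fast} holds, $x\in\inter\Ups$ and $x_t=tx+o(t)$ are fixed, and $\tau:=\tau_x$. By Theorem~\ref{thm:linear}, it suffices to study $V(x_t,t)$. Put
\[
D_\xi:=c_*(\xi)-x\cdot\xi,\qquad\Q:=\{0\}\cup\{\xi/D_\xi\mid\xi\in\Sigma\},\qquad\mu(y):=\sup_{q\in\Q}q\cdot y\geq0.
\]
Since $x$ is an interior point, $q_0:=\sup_{q\in\Q}|q|$ is finite, and $\mu$ is $q_0$-Lipschitz. If $\mu(y)<1$, then $x+y\in\inter\Ups$.

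Write $\widetilde w(y,s):=w(sx+y,s)$. For $\eps,M>0$, apply Lemma~\ref{lem:ld} to the translates by $x$ of the compact sets $\{\mu(y)\leq1-\eps,\ |y|\leq M/\eps\}$ and $\{\mu(y)+\eps|y|\leq1\}$. This gives, for large $t$,
\begin{equation}\label{eq:invaded}
\widetilde w(y,s)\geq\theta\qquad\text{if }|y|\leq Mt\text{ and }\mu(y)+\eps t\leq s\leq t,
\end{equation}
and also
\begin{equation}\label{eq:taumu}
\tau(y)\leq\mu(y)+\eps|y|+C_\eps,\qquad y\in\X.
\end{equation}
The probability in the definition of $\tau$ is upper semicontinuous in $(s,y)$. Hence the infimum is attained and $\tau$ is lower semicontinuous. The semigroup property then gives
\begin{equation}\label{eq:step}
\widetilde w\bigl(y+z,s+\tau(z)\bigr)\geq\inf_{|y'-y|\leq1}\widetilde w(y',s).
\end{equation}
Finally,
\begin{equation}\label{eq:Laq}
\La(\gamma q)+\gamma q\cdot x\leq\beta-\gamma,\qquad q\in\Q,\quad0<\gamma<R(x).
\end{equation}
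For $q=0$ this says $\gamma\leq\beta$. For $q=\xi/D_\xi$ it is the inequality $\La(\eta\xi)+\eta c_*(\xi)\leq\beta$ at $\eta=\gamma/D_\xi<\eta(\xi)$, which holds by convexity.

The next two propositions prove the second item of Theorem~\ref{thm:rate}.

\begin{proposition}\label{prop:upper}
We have $\limsup_{t\to\infty}t^{-1}\log V(x_t,t)\leq-\min\{R(x),\Gamma(x)\}$.
\end{proposition}
\begin{proof}
Since $V\leq\theta$, we may assume that the minimum is positive. Let $0<\gamma<\min\{R(x),\Gamma(x)\}$ and $\eps>0$. Choose $M_0$ such that
\[
\int_{|z|>M_0}J(z)e^{\gamma(\tau(-z)+q_0)}\,dz\leq\eps.
\]
Write $Y_r=Y_r'+z_1+\dots+z_N$, where the $z_i$ are the jumps longer than $M_0$ made up to time $r$. Put $\Theta_r:=\sum_{i\leq N}(\tau(-z_i)+q_0)$. Then $Y'_r$ and $\Theta_r$ are independent. By the choice of $M_0$ and \eqref{eq:Laq},
\begin{equation}\label{eq:moments}
\E e^{\gamma\Theta_r}\leq e^{\eps r},\qquad\E e^{\gamma q\cdot(rx-Y_r')}\leq e^{(\beta-\gamma+\eps)r},\quad q\in\Q.
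\end{equation}

Outside an event of probability at most $e^{-\beta t}$, the process $Y$ has at most $Ct$ jumps in $[0,t]$. In that case, for $r\leq t$, the vector $y:=x_t-tx+rx-Y_r'$ satisfies $|y|+N\leq Mt$ with a constant $M$. Suppose also that $\mu(y)+\Theta_r+\eps t\leq t-r$. Applying \eqref{eq:step} $N$ times, and then \eqref{eq:invaded}, we get
\[
w(x_t-Y_r,t-r)=\widetilde w\Bigl(y-\sum_iz_i,\,t-r\Bigr)\geq\inf_{|y'-y|\leq N}\widetilde w\Bigl(y',\,t-r-\sum_i\tau(-z_i)\Bigr)\geq\theta.
\]
Let $\Q'$ be a finite $\eps/M$-dense subset of $\Q$. For large $t$ we have $\mu(y)\leq\max_{q\in\Q'}q\cdot(rx-Y_r')+2\eps t$. Therefore, by \eqref{eq:moments},
\begin{align*}
\PP\bigl(w(x_t-Y_r,t-r)\leq\tfrac\theta2\bigr)&\leq e^{-\beta t}+\sum_{q\in\Q'}\PP\bigl(q\cdot(rx-Y_r')+\Theta_r>t-r-3\eps t\bigr)\\
&\leq e^{-\beta t}+Ce^{\beta r-\gamma t+(3\gamma+2)\eps t}.
\end{align*}
Substitution into \eqref{eq:duh} shows that the upper limit is at most $-\gamma+(3\gamma+2)\eps$. Let $\eps\to0$, and then let $\gamma$ tend to the minimum.
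\end{proof}

\begin{proposition}\label{prop:lower}
We have
\[
\liminf_{t\to\infty}\frac1t\log V(x_t,t)\geq-R(x),\qquad\limsup_{t\to\infty}\frac1t\log V(x_t,t)\geq-\Gamma(x).
\]
\end{proposition}
\begin{proof}
Since $v_0\geq\theta/2$ outside a ball, the first item of Lemma~\ref{lem:ld} gives $\E v_0(y-Y_1)\geq c$ for all $y$. Hence $V\geq ce^{-\beta t}$ for $t\geq1$.

To prove the first inequality it remains to treat $\xi\in\Sigma$ with $\eta(\xi)D<\beta$, where $D:=D_\xi$. Put
\begin{gather*}
S_r:=c_*(\xi)r-\xi\cdot Y_r,\qquad\psi(\eta):=\log\E e^{\eta S_1}=\La(\eta\xi)+\eta c_*(\xi),\\
I(b):=\sup_{\eta\geq0}\bigl(\eta b-\psi(\eta)\bigr).
\end{gather*}
By \eqref{A5}, $\psi$ is superlinear and bounded below, so $I$ is finite and continuous. Cram\'er's theorem gives $\PP(S_r\geq br)\geq e^{-rI(b)-o(r)}$ as $r\to\infty$.

The number $\eta(\xi)D$ is the supremum of $\eta D$ over $\eta\geq0$ under the convex constraint $\psi(\eta)\leq\beta$, which is strict at $\eta=0$. Hence there is a Lagrange multiplier $\sigma\geq0$ such that
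\[
\eta D+\sigma\bigl(\beta-\psi(\eta)\bigr)\leq\eta(\xi)D\qquad\text{whenever }\eta\geq0,\ \psi(\eta)<\infty.
\]
Taking $\eta=0$ shows that $\sigma<1$. For $\sigma<\sigma'<1$ we obtain
\begin{equation}\label{eq:dual}
\sigma'\bigl(\beta+I(D/\sigma')\bigr)\leq\eta(\xi)D+(\sigma'-\sigma)(\beta-\inf\psi).
\end{equation}
By \eqref{eq:chernoff} with $p=\la_*(\xi)\xi$,
\[
w(x_t-Y_r,t-r)\leq Ce^{-\la_*(\xi)(S_r-Dt+o(t))}.
\]
For large $t$ this is at most $\theta/2$ if $r\in[\sigma't,\sigma't+1]$ and $S_r\geq br$, where $b>D/\sigma'$ is fixed. By \eqref{eq:duh}, the lower limit is at least $-\sigma'(\beta+I(b))$. Let $b\downarrow D/\sigma'$ and then $\sigma'\downarrow\sigma$. By \eqref{eq:dual}, the lower limit is at least $-\eta(\xi)D$, as required.

For the second inequality, fix $\eps>0$. We claim that, for large $t$,
\begin{equation}\label{eq:far}
w(x_t-z,s)\leq\theta/2\qquad\text{if }t-1\leq s\leq t\text{ and }\tau(-z)>(1+\eps)t.
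\end{equation}
Choose $\eps'>0$ so that the closure of $B_{2\eps'/\eps}(x)$ lies in $\inter\Ups$. By \eqref{eq:fast}, $e^{\beta t}\sup_{|y|>\eps't}u_0(y)\to0$. So $w(x_t-z,s)>\theta/2$ implies
\[
e^{\beta s}\,\PP(|X_s-sx+z|\leq2\eps't)\geq1/4.
\]
By Lemma~\ref{lem:ld}, $e^{\beta\eps t}\,\PP(|X_{\eps t}-\eps tx-y|\leq1)\geq4$ for all $|y|\leq2\eps't$. The Markov property gives $\tau(-z)\leq s+\eps t$, which proves \eqref{eq:far}.

Keeping in \eqref{eq:duh} only $r\leq1$ and paths with one jump, we get
\[
V(x_t,t)\geq c\,\overline J\bigl((1+\eps)t\bigr),\qquad\overline J(t):=\int_{\{\tau(-z)>t\}}J(z)\,dz.
\]
By \eqref{eq:Gamma}, $\limsup_{t\to\infty}t^{-1}\log\overline J(t)=-\Gamma(x)$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of the third item of Theorem~\ref{thm:rate}]
To show that $\Gamma(x)\geq R(x)$, we may assume $R(x)>0$. Then $\eta>0$ on $\Sigma$. Since $\Ups$ contains no line, $\Sigma$ contains a basis $\xi_1,\dots,\xi_d$ of $\X$. For small $\eps>0$, $\La(\eps\xi_i)$ is finite because $\eta(\xi_i)>0$, and $\La(-\eps\xi_i)$ is finite because $J\leq\varkappa^+a^+$. Hence $\int J(z)e^{\eps_0|z|}\,dz<\infty$ for some $\eps_0>0$.

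Let $0<\gamma<\gamma'<R(x)$. By \eqref{eq:taumu}, for each $\eps>0$ there is a finite set $\Q'\subset\Q$ such that
\[
\tau(-z)\leq\max_{q\in\Q'}(-q\cdot z)+2\eps|z|+C_\eps.
\]
By \eqref{eq:Laq}, $\int J(z)e^{-\gamma'q\cdot z}\,dz<\infty$ for $q\in\Q'$. For small $\eps$, H\"older's inequality gives $\int J(z)e^{\gamma\tau(-z)}\,dz<\infty$. Thus $\Gamma(x)\geq R(x)$.

By \eqref{eq:limsup} and \eqref{eq:liminf}, the limit now equals $-R(x)$ along every path with $x_t/t\to x$. The concave function $R$ is continuous on $\inter\Ups$, so the convergence is locally uniform.
\end{proof}

\begin{remark}\label{rem:heavy}
Let $\kn=0$, let $u_0\neq0$ have compact support, and let $a^+(z)=b(|z|)$. Here $b$ is bounded and decreasing, and proportional to $r^{-d-\alpha(r)}$ for large $r$. We take either a constant $\alpha>1$ or $\alpha(r)=3+\sin\log\log\log r$. Then $\Ups=\X$ and $R\equiv\beta$.

One of any $n$ jumps with sum $y$ has length at least $|y|/n$, so $(a^+)^{*n}(y)\leq nb(|y|/n)\leq Cn^Cb(|y|)$. For a lower bound, use one jump in $[0,1]$ and $\PP(|X_{t-1}|\leq Ct)\geq1/2$. Thus, apart from the atom at zero, $X_t$ and $Y_t$ have a density between $(1+t)^{-C}b(|y|)$ and $(1+t)^Cb(|y|)$, for $t\geq1$.

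Put $\alpha_t:=\alpha(e^t)$. For $t/\log t\leq s\leq t$, the set $\{w(\cdot,s)>\theta/2\}$ lies between two balls centered at zero, of radii $\varrho=\exp\{(1+o(1))\beta s/(d+\alpha_t)\}$. The mass of $a^+$ outside such a ball is $\varrho^{-\alpha_t+o(1)}$. Earlier times $s$ contribute at most $e^{-\beta t+o(t)}$ to \eqref{eq:duh}. Theorem~\ref{thm:linear} gives
\[
\frac1t\log\bigl(\theta-u(tx,t)\bigr)=-\frac{\beta\alpha_t}{d+\alpha_t}+o(1),\qquad x\in\X.
\]
For constant $\alpha$ this means $\Gamma\equiv\alpha\beta/(d+\alpha)<R$. For the oscillating $\alpha$ there is no limit.
\end{remark}

\section{Long-time behavior for light-tailed kernels}

In this section \eqref{A1}--\eqref{A7} and \eqref{eq:fast} hold. Constants may depend on $u_0$, but not on $\xi\in\Sp$. Put $\nu:=(d+2)/2$ and $p_\xi:=\la_*(\xi)\xi$. By \eqref{A6} and \eqref{A7}, the points $p_\xi$ and $\eta(\xi)\xi$ are interior to the convex sets $\{H<\infty\}$ and $\{\La<\infty\}$, respectively. Hence
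\begin{equation}\label{eq:char}
p_\xi\cdot\nabla H(p_\xi)=H(p_\xi)=\la_*(\xi)c_*(\xi),\qquad\La(\eta(\xi)\xi)+\eta(\xi)c_*(\xi)=\beta.
\end{equation}
The Hessians of $H$ and $\La$ are positive definite. By the implicit function theorem, $\la_*>0$, $\eta>0$ and $c_*$ are smooth on $\Sp$. Define
\[
\zeta_\xi(x,t):=p_\xi\cdot x-tH(p_\xi)+\nu\log t,\qquad\zeta:=\max_{\xi\in\Sp}\zeta_\xi.
\]
The integrand in the definition of $W$ equals $\exp\{\eta(\xi)\zeta_\xi/\la_*(\xi)\}$.

\subsection{Position of the front}\label{sub:front}

\begin{lemma}\label{lem:geom}
For each $A>0$ there are $c,C$ such that the following holds for large $t$.
\begin{enumerate}
\item $W\geq c$ where $\zeta\geq-A$, and $W\leq C$ where $\zeta\leq A$.
\item If $\zeta(x,t)=\zeta_\xi(x,t)\in[-A,A]$, then $|x-t\nabla H(p_\xi)|\leq C\log t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $y:=x/t$, $f_y(\xi):=H(p_\xi)-p_\xi\cdot y$ and $\bar f(y):=\min_\xi f_y(\xi)$. Then $\zeta_\xi=\nu\log t-tf_y(\xi)$, and $\bar f$ is continuous and tends to $-\infty$ at infinity.

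Suppose that $\bar f(y)=f_y(\xi)=0$. Then $y\in\Ups$, so $H(p)-p\cdot y\geq0$ for all $p$, with equality at $p_\xi$. Hence $y=\nabla H(p_\xi)$ and $f_y(\xi')\asymp|p_{\xi'}-p_\xi|^2\asymp|\xi'-\xi|^2$. So $f_y$ has a unique minimum, which is nondegenerate. This property is stable under $C^2$-small perturbations. By compactness there is $\eps_0>0$ such that, if $|\bar f(y)|\leq\eps_0$ and $\xi$ minimizes $f_y$, then
\[
\zeta-Ct|\xi'-\xi|^2\leq\zeta_{\xi'}\leq\zeta-ct|\xi'-\xi|^2,\qquad\xi'\in\Sp.
\]
Integration in $\xi'$ proves the first item for these $y$. If $\bar f(y)>\eps_0$, then $\zeta<-A$ and $W$ is exponentially small. If $\bar f(y)<-\eps_0$, then $\zeta>A$ and $\zeta_{\xi'}\geq0$ on a spherical cap of fixed size, so $W\geq c$.

In the second item, $\xi$ is a critical point of $f_y$. So $y-\nabla H(p_\xi)$ is normal at $p_\xi$ to the radial graph $\{p_{\xi'}\mid\xi'\in\Sp\}$. By \eqref{eq:char}, its scalar product with $p_\xi$ equals $-\bar f(y)=O(t^{-1}\log t)$. Since $p_\xi$ is uniformly transversal to the graph, the claim follows.
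\end{proof}

Fix $\xi$ and write $p=p_\xi$. Let $X^p$ be the compound Poisson process with intensity $b_p(z):=\varkappa^+a^+(z)e^{p\cdot z}$, and let $S_t:=p\cdot X_t^p-tH(p)$. Then $\E X^p_t=t\nabla H(p)$ and $\E S_t=0$. Uniformly in $\xi$, we have $b_p\geq c_0\one_{B_\delta}$ and $\int b_p(z)e^{c_0|z|}\,dz\leq C$, for some $c_0>0$.

Split $X^p$ into the process $X'$ with intensity $c_0\one_{B_\delta}$ and an independent remainder. Recall the local limit theorem \cite[Section~XV.5]{Fel}: for a bounded centered density $\varphi$ on $\R^k$ with a finite second moment, $n^{k/2}\varphi^{*n}(\sqrt n\,\cdot)$ converges uniformly to a Gaussian density. Apply it to the jumps of $X'$ and of $\xi\cdot X'$, and apply Chebyshev's inequality to the remainder. This gives the following facts, uniformly in $\xi$.
\begin{itemize}
\item[(L1)] For $t\geq1$, the law of $X_t^p$ is the sum of a measure of mass at most $e^{-ct}$ and a measure with density at most $Ct^{-d/2}$. Also $\sup_a\PP(a\leq S_t\leq a+1)\leq Ct^{-1/2}$.
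\item[(L2)] For large $t$, the law of $X_t^p$ dominates $ct^{-d/2}\,dy$ on $B_{\sqrt t}(t\nabla H(p))$.
\end{itemize}

The next estimates are of a standard type, cf.\ \cite{AS}. We prove them because uniformity and a small drift are needed.

\begin{lemma}\label{lem:ballot}
Let $n\geq1$, $|\eps|\leq n^{-1/2}$, $Z_t:=\pm S_t+\eps t$, and let $\mathcal A_n(a)$ be the event that $Z_k\geq-a$ for $k=0,\dots,n$. Then, for $a,b\geq0$ and $y\in\X$,
\begin{align}
\PP(\mathcal A_n(a))&\leq C(1+a)n^{-1/2},\label{eq:b1}\\
\PP(\mathcal A_n(a),\ b\leq a+Z_n\leq b+1)&\leq C(1+a)(1+b)n^{-3/2},\label{eq:b2}\\
\PP(\mathcal A_n(a),\ a+Z_n\leq b,\ X_n^p\in B_1(y))&\leq C(1+a)(1+b)n^{-\nu}.\label{eq:b3}
\end{align}
\end{lemma}
\begin{proof}
We may assume $n$ large. Fix $\gamma>0$ with $\E e^{2\gamma|Z_1|}\leq C$. Since $\E S_1=0$ and $b_p\geq c_0\one_{B_\delta}$, we have $\E e^{-\vartheta Z_1}\geq\exp(c\vartheta^2-\vartheta n^{-1/2})$ for $0<\vartheta\leq\gamma$. Take for $\vartheta$ a large fixed multiple of $n^{-1/2}$. Then $\E e^{-\vartheta Z_1}\geq e^{1/n}$ and $\E e^{-\gamma Z_1}\geq e^{1/n}+c$. Put
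\[
g_0(r):=e^{-\vartheta r}+\vartheta e^{-\gamma r},\qquad g:=\min\{g_0,1+M\vartheta\}.
\]
From $e^{-\vartheta r}\leq1+\vartheta\gamma^{-1}e^{-\gamma r}$ we get $g_0(r)-g(r)\leq C\vartheta M^{-1}e^{-2\gamma r}$ on $\R$. So, for a large fixed $M$ and all $r\geq0$,
\[
\E g(r+Z_1)\geq e^{1/n}g_0(r)+c\vartheta e^{-\gamma r}-C\vartheta M^{-1}e^{-2\gamma r}\geq e^{1/n}g(r).
\]
Let $\sigma$ be the first integer $k$ with $a+Z_k<0$. Optional stopping gives $e^{-\vartheta a}\leq g(a)\leq(1+M\vartheta)\,\E e^{-\sigma/n}$. Hence
\[
(1-e^{-1})\,\PP(\sigma>n)\leq1-\E e^{-\sigma/n}\leq\vartheta(a+M),
\]
which is \eqref{eq:b1}.

For the other two bounds, split the $n$ steps into three nearly equal blocks. The first block stays above $-a$. The last block, read backwards, is the walk $Z_{n-k}-Z_n$, which has the law of $-Z_k$ and stays above $-b-1$. Apply \eqref{eq:b1} to these two blocks and, conditionally on them, apply (L1) to the middle one.
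\end{proof}

Put $\chi(x,t):=p\cdot x-tH(p)$ and $U:=ue^\chi$. Then
\begin{equation}\label{eq:U}
\partial_tU=L_{b_p}U-U\,Gu,\qquad0\leq U\leq C.
\end{equation}
The next proof first shows that the mass of $U$ decays, and then stops the walk at a half-space. Hu \cite{Hu} uses this scheme on $\mathbb Z^d$, with a different argument for the mass.

\begin{proposition}\label{prop:ahead}
For all $\xi\in\Sp$, $x\in\X$ and $t\geq0$,
\[
u(x,t)+Gu(x,t)\leq C(1+t)^{-\nu/2}e^{-\chi(x,t)/2}.
\]
In particular, $u\leq Ce^{-\zeta/2}$ for $t\geq1$.
\end{proposition}
\begin{proof}
Let $\mathbf E$ denote integration with respect to $U(y,0)\,dy\otimes\PP$. Put
\[
\Pi_k:=\exp\Bigl(-\int_0^kGu(y+X_s^p,s)\,ds\Bigr),\qquad\chi_k:=\chi(y+X^p_k,k)=p\cdot y+S_k.
\]
By the Feynman--Kac formula for \eqref{eq:U}, $\int U(x,k)f(x)\,dx=\mathbf E[\Pi_kf(y+X_k^p)]$ for $f\geq0$. Decompose according to the index at which $\chi_0,\dots,\chi_n$ is minimal. As $\Pi_k$ decreases in $k$, \eqref{eq:b1} gives
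\[
\int_\X U(x,n)\,dx\leq C\sum_{k=0}^n(n-k+1)^{-1/2}\,\mathbf E\Bigl[\Pi_k;\ \chi_k=\min_{j\leq k}\chi_j\Bigr].
\]
Let $k\geq2$ and $b:=(d+2)\log k$. By \eqref{eq:chernoff}, $u(x,k)\leq\min\{\theta,Ce^{Ck-c|x|}\}$. So the event $\chi_k\leq-b$ contributes at most $e^{-b}\int u(x,k)\,dx\leq Ck^{-2}$ to the $k$th expectation. The event $p\cdot y\geq b$ contributes at most $Ce^{-b}$, by \eqref{eq:fast}. On the remaining event, the reversed walk $S_{k-j}-S_k$ is nonnegative and ends below $2b$. By \eqref{eq:b2}, this contributes at most $Cb^2k^{-3/2}$. The $k$th expectation is therefore $O(k^{-5/4})$, and
\[
\int_\X U(x,n)\,dx\leq Cn^{-1/2},\qquad\sup_xU(x,n)\leq Cn^{-(d+1)/2}.
\]
The second bound follows from the first one at time $\lfloor n/2\rfloor$, by \eqref{eq:U} and (L1).

Now let $n\geq2$ and $a:=\zeta_\xi(x,n)\geq0$. By \eqref{eq:U}, the sequence $U(x-X_k^p,n-k)$ is a bounded submartingale. Stop it at the first $k\leq n/2$ with $S_k>a$, or at $\lfloor n/2\rfloor$ if there is no such $k$. In the first case its value is at most $\theta e^{\chi(x,n)-S_k}\leq\theta n^{-\nu}$. By \eqref{eq:b1}, the second case has probability at most $C(1+a)n^{-1/2}$. Thus $U(x,n)\leq C(1+a)n^{-\nu}$, that is,
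\[
u(x,n)\leq C(1+a)e^{-a}\leq Ce^{-a/2}.
\]
The bound $u\leq Ce^{-a/2}$ is trivial for $a<0$, and the times $n=0,1$ are covered by \eqref{eq:chernoff}. Since $H(p/2)\leq C$, the bound extends to noninteger times by \eqref{eq:rough}, and to $Gu$ by \eqref{A2}.
\end{proof}

The lower bound uses cyclic permutations of the increments, as in \cite{McD}.

\begin{proposition}\label{prop:behind}
There is $A_0$ such that $u(x,t)\geq c$ whenever $t$ is large and $\zeta(x,t)\leq-A_0$.
\end{proposition}
\begin{proof}
We first show that, for each $A>0$ and all large integers $n$,
\begin{equation}\label{eq:onfront}
u(x,n)\geq c_A>0\qquad\text{if }|\zeta(x,n)|\leq A.
\end{equation}
Choose $\xi$ with $\zeta(x,n)=\zeta_\xi(x,n)$. Let $F$ be a set of positive measure, contained in a unit ball, on which $u_0\geq c$. Put $\mathcal E:=\{x-X_n^p\in F\}$. By Lemma~\ref{lem:geom} and (L2), $\PP(\mathcal E)\geq cn^{-d/2}$.

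Let $\eps:=\nu n^{-1}\log(1+n)$ and $Z_s:=-S_s-\eps s$. Then
\[
\chi(x-X_s^p,n-s)=Z_s-\eps(n-s)+O(1).
\]
In particular, $|Z_n|\leq a$ on $\mathcal E$, for a constant $a$. By concavity, $\eps(n-s)\leq\nu\log(1+n-s)$. Proposition~\ref{prop:ahead} and the bound $Gu\leq\beta$ therefore give $Gu(x-X_s^p,n-s)\leq Ce^{-\gamma Z_s}$, for any fixed $\gamma\in(0,1/2]$. With $\mathcal E':=\mathcal E\cap\mathcal A_n(a)$, the Feynman--Kac formula yields
\begin{equation}\label{eq:FK}
U(x,n)\geq c\,\E\Bigl[\exp\Bigl(-C\int_0^ne^{-\gamma Z_s}\,ds\Bigr);\ \mathcal E'\Bigr].
\end{equation}
The event $\mathcal E$ is invariant under cyclic permutations of the $n$ unit increments of $X^p$. The permutation which starts at a minimum of $Z_k-kZ_n/n$ produces a walk with $Z_k\geq kZ_n/n\geq-a$ for all $k$. Hence $\PP(\mathcal E')\geq\PP(\mathcal E)/n\geq cn^{-\nu}$.

Put $O_k:=\sup_{k\leq s\leq k+1}|Z_s-Z_k|$, and take $\gamma$ so small that $\E e^{2\gamma O_k}\leq C$. Let $k\leq n/2$. Apply \eqref{eq:b3} after time $k+1$, then use the independence of $O_k$ from the past and \eqref{eq:b2}:
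\begin{align*}
\E\Bigl[\int_k^{k+1}e^{-\gamma Z_s}\,ds;\ \mathcal E'\Bigr]&\leq Cn^{-\nu}\,\E\bigl[(1+a+Z_k+O_k)e^{\gamma(O_k-Z_k)};\ \mathcal A_k(a)\bigr]\\
&\leq Cn^{-\nu}(1+k)^{-3/2}.
\end{align*}
The second half of the time interval is treated in the same way after time reversal. Indeed, $Z_{n-s}-Z_n$ is a version of $-Z_s$, on $\mathcal E'$ it stays above $-2a$ at integer times and ends in $[-a,a]$, and reversal preserves $X_n^p$. Summing over $k$, we obtain $\E[\int_0^ne^{-\gamma Z_s}ds\mid\mathcal E']\leq C$. Jensen's inequality in \eqref{eq:FK} gives $U(x,n)\geq cn^{-\nu}$, which is \eqref{eq:onfront}.

For $s\geq1$, the function $\zeta(y+s\m,s)$ is Lipschitz in $y$ and in $s$, with some constant $M$. Put $A_0:=3M$, and let $n_0$ be such that \eqref{eq:onfront} holds with $A=2M$ for $n\geq n_0$. Suppose that $t\geq n_0+3$ and $\zeta(x,t)\leq-A_0$, and put $y_n:=x-(t-n)\m$. Then $\zeta(y_n,n)\leq0$ for $n=\lfloor t\rfloor-2$. Take the least $n\geq n_0$ with $\zeta(y_n,n)\leq0$.

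If $n>n_0$, then $|\zeta(\cdot,n)|\leq2M$ on $B_1(y_n)$, so $u(\cdot,n)\geq c$ on this ball. If $n=n_0$, then $y_n$ lies in a fixed compact set, and the same bound follows from \eqref{eq:rough} and Lemma~\ref{lem:ld}. In both cases Lemma~\ref{lem:growth} gives $u(x,t)\geq c$.
\end{proof}

\subsection{Convergence to $\theta$}\label{sub:theta}

By \eqref{eq:char}, each function $e^{\eta(\xi)(x\cdot\xi-c_*(\xi)t)}$ is annihilated by $\partial_t-L_J+\beta$. Hence there is $N$ such that
\begin{equation}\label{eq:Weq}
0\leq(\partial_t-L_J+\beta)W\leq NW/t,\qquad t\geq1.
\end{equation}
Moreover, there is $\beta'\in(0,\beta)$ such that
\begin{equation}\label{eq:Wmin}
W(x,t)\geq ce^{-\beta't},\qquad x\in\X,\ t\geq1.
\end{equation}
To see this, put $\m_J:=\int zJ(z)\,dz$ and $q:=\eta(\xi)\xi$. By \eqref{A5}, $\La(q)+q\cdot\m_J\geq c$. On the hemisphere where $(x-t\m_J)\cdot\xi\geq0$, \eqref{eq:char} gives
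\[
\eta(\xi)\bigl(x\cdot\xi-c_*(\xi)t\bigr)\geq t\bigl(q\cdot\m_J+\La(q)-\beta\bigr)\geq-(\beta-c)t.
\]

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Upper bound.} The function $\zeta$ is Lipschitz in $x$. So Proposition~\ref{prop:behind} provides $A_1,c_1,t_1$ such that $Gu\geq c_1$ where $\zeta\leq-A_1$ and $t\geq t_1$. By Lemma~\ref{lem:geom}, we may assume that $W\geq c$ at all other points with $t\geq t_1$. By \eqref{eq:Wmin}, also $W(\cdot,t_1)\geq c$.

Take a small $\sigma\in(0,1)$ with $\sigma\beta\leq c_1$. By \eqref{eq:concave} and \eqref{eq:Weq}, $(\partial_t-L_J+c_1)W^\sigma\geq0$. Lemma~\ref{lem:max} gives $v\leq CW^\sigma$ for $t\geq t_1$. Since $W(x-z,t)\leq e^{|z|\max\eta}\,W(x,t)$ and $\sigma$ is small, \eqref{A2} and \eqref{A6} yield $Gv\leq C_2W^\sigma$.

The function $\Phi(r):=r(1+r^\sigma)^{-1/\sigma}$ is concave and increasing, and $r\Phi'(r)=\Phi(r)/(1+r^\sigma)$. Choose $K$ with $\beta K^\sigma\geq2C_2$. Where $KW\leq1$, we have
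\[
\frac\beta{1+(KW)^\sigma}\leq\beta-\frac\beta2(KW)^\sigma\leq\beta-Gv=Gu.
\]
By \eqref{eq:concave} and \eqref{eq:Weq}, $(\partial_t-L_J+Gu)\Phi(KW)\geq0$ at these points. At all other points, and at $t=t_1$, we have $\Phi(KW)\geq c$. Lemma~\ref{lem:max} gives
\[
v\leq C\Phi(KW)\leq C\min\{1,KW\},\qquad t\geq t_1.
\]

\emph{Lower bound.} By Proposition~\ref{prop:ahead}, there is $A$ such that $v\geq\theta/2$ where $\zeta\geq A$. Fix $\eps>0$ with $\beta(1-\eps)>\beta'$, and let $T$ be large. For $\eps T\leq t\leq T$ put $W_1:=c_2(\eps T/t)^NW$. By Lemma~\ref{lem:geom}, we can choose $c_2$, independent of $T$, so that $W_1\leq1$ where $\zeta\leq A$. By \eqref{eq:Weq}, $(\partial_t-L_J+\beta)W_1\leq0$.

The function $W_1$ is unbounded ahead of the front, so it must be truncated. Choose a new $\sigma>0$ with $\sup_\xi\La((1+2\sigma)\eta(\xi)\xi)<\infty$. Minkowski's integral inequality gives
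\[
J*W_1^{1+2\sigma}\leq CW_1^{1+2\sigma}.
\]
Put $\Psi(r):=r+r^{1+\sigma}$ and $\underline v:=\min\{\Psi(W_1),M\}$, with $M>2$. We have $(\Psi(r)-M)_+\leq\eps_Mr^{1+2\sigma}$, where $\eps_M\to0$ as $M\to\infty$. Since $\Psi$ is convex and increasing, at the points where $W_1\leq1$ we get
\begin{align*}
(\partial_t-L_J+\beta)\underline v&\leq\beta\bigl(\Psi(W_1)-W_1\Psi'(W_1)\bigr)+J*\bigl(\Psi(W_1)-M\bigr)_+\\
&\leq-\beta\sigma W_1^{1+\sigma}+C\eps_MW_1^{1+2\sigma}\leq0,
\end{align*}
for a large $M$ independent of $T$. Consider
\[
f:=v-\frac\theta{2M}\,\underline v+\frac\theta2\,e^{-\beta(t-\eps T)}.
\]
It is nonnegative at $t=\eps T$. Where $f<0$, we have $v<\theta/2$, hence $W_1\leq1$ and $(\partial_t-L_J+\beta)f\geq0$. By Lemma~\ref{lem:max}, $f\geq0$. At $t=T$ this gives
\[
v(x,T)\geq c\min\{1,W(x,T)\}-\tfrac\theta2\,e^{-\beta(1-\eps)T}.
\]
By \eqref{eq:Wmin}, the last term is negligible for large $T$, uniformly in $x$.
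\end{proof}

\begin{remark}\label{rem:factor}
Take points $x_t$ with $\zeta(x_t,t)=A$, where $A$ is as in the last proof. Then $\theta-u(x_t,t)\geq\theta/2$. On the other hand, $w(y,s)=e^{-\chi(y,s)}\,\E U(y-X_s^p,0)$. By Lemma~\ref{lem:geom} and (L2), $w(x_t-y,t-r)\geq ct^{\nu-d/2}=ct$ for fixed $y,r$ and large $t$. So $V(x_t,t)\to0$ by \eqref{eq:duh} and dominated convergence, and the ratio $(\theta-u)/V$ is unbounded.
\end{remark}

\end{document}
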